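# A short proof of the Ash–McConnell theorem on cohomology at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an arithmetic subgroup of $\mathrm{GL}_n$ over a number field. Ash and McConnell showed that certain subcomplexes $W_F$ of the well-rounded retract, indexed by flags, compute the cohomology of the Borel–Serre boundary and the restriction map to it. We give a short proof in full generality, allowing torsion in $\Gamma$ and arbitrary coefficients. An elementary induction retracts the whole symmetric space onto each $W_F$. The comparison with the boundary then uses only inclusion maps.

## 1. Introduction

**Previous work.** Ash [A], generalizing work of Soulé and Lannes, constructed an equivariant deformation retraction $r$ of the symmetric space $X$ onto the space $W$ of well-rounded lattices. Ash and McConnell [AM, Theorem 9.5] proved the theorem stated in §2 by extending $r$ to the Borel–Serre bordification $\bar X$. Starting from Ash's theorem, their proof has four stages:

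1. It expresses $r$ through geodesic actions and flags of successive minima (3.6, 4.2, 7.1–7.2).
2. It uses estimates to build tubular neighbourhoods of the faces on whose fibres $r$ is constant, and so extends $r$ to a map $\bar r:\bar X\to W$ (7.3–7.6).
3. It uses Saper's tilings [Sa] to show that $\bar r$ is a deformation retraction (8.1–8.4).
4. It constructs a homotopy inverse to $\bar r$ on each closed face (8.5).

The only other treatment I know is that of Galt and McConnell [GM], who follow the same route with an extra parameter. The approaches to the boundary in [Br] and [AG] use different complexes.

**What is new.** The proof below needs none of the four stages, and it does not assume Ash's theorem. Let $\bar e(F)$ be the closed Borel–Serre face of a flag $F$, and let $\Gamma_F$ be the stabilizer of $F$. We construct no map between $\bar e(F)$ and $W_F$. Instead we show that both inclusions

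$$W_F/\Gamma_F\ \hookrightarrow\ \bar X/\Gamma_F\ \hookleftarrow\ \bar e(F)/\Gamma_F \tag{1}$$

are weak homotopy equivalences. Inclusions are automatically compatible as $F$ varies. Each flag can therefore be treated separately, and we never need to know how a retraction behaves at infinity.

The one step involving lattices is a direct retraction of $X$ onto $W_F$ (§3). It adapts Ash's rescaling argument to a flag and contains his retraction as the case $F=\varnothing$. The existence of such a retraction also follows from [AM, 8.5], but there it comes at the end of all four stages.

The middle term of (1) is suggested by the familiar description of the boundary through the Tits building and its stabilizers [BS, §8].

**What is assumed.** We use the basic properties of $\bar X$ listed in §2, Minkowski's convex body theorem, and two facts of general topology stated in §4. No result of [A], [AM] or [Sa] is used.

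## 2. The theorem

### Forms and flags

Let $k$ be a number field, let $n\ge1$, and let $L\subset k^n$ be a finitely generated subgroup spanning $k^n$ over $\mathbb Q$. Let $\Gamma$ be any subgroup of finite index in the stabilizer of $L$ in $\mathrm{GL}_n(k)$. Dimensions and spans of subspaces of $k^n$ are taken over $k$. For such a subspace put $V_{\mathbb R}=V\otimes_{\mathbb Q}\mathbb R$. Thus $(k^n)_{\mathbb R}=\prod_v k_v^n$, where $v$ runs over the archimedean places.

Let $Q$ be the convex cone of forms $f=\sum_v f_v$, where $f_v$ is a positive definite quadratic or Hermitian form on $k_v^n$. The group acts by $(\gamma f)(x)=f(\gamma^{-1}x)$. The symmetric space is $X=Q/\mathbb R_{>0}$. The marked lattice $x\mapsto gx$ of [AM] corresponds to the form $\|gx\|^2$.

Every $f\in Q$ has a neighbourhood whose members $g$ satisfy $g\ge f/2$. Hence:

**(Fin)** *For each $c$, only finitely many $x\in L$ satisfy $g(x)\le c$ for some $g$ in this neighbourhood.*

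In particular the minimum of $f$ on $L\smallsetminus0$ is continuous in $f$. We identify $X$ with the set of forms of minimum $1$. A *unit vector* of $f\in Q$ is an $x\in L$ with $f(x)=1$.

A *flag* $F$ is a possibly empty chain $V_1\subsetneq\dots\subsetneq V_{l-1}$ of nonzero proper subspaces of $k^n$. We put $V_0=0$ and $V_l=k^n$. The *type* of $F$ is the set $\{\dim V_1,\dots,\dim V_{l-1}\}$. Flags correspond to the rational parabolic subgroups $P$, and $\Gamma_F=\Gamma\cap P$. Let $\Phi_l$ be a set of representatives for the $\Gamma$-orbits of flags with $l-1$ members. It is finite [Bo, 15.6]. Define

$$W_F=\{f\in X:\ \text{each of }V_1,\dots,V_l\text{ is spanned by unit vectors of }f\}.$$

The well-rounded retract is $W=W_\varnothing$.

### The Borel–Serre bordification

We use the following facts [BS, §5, §7, Theorem 9.3].

**(BS1)** $\bar X$ is a Hausdorff space on which $\Gamma$ acts properly. It is partitioned into smooth manifolds $e(F)$, one for each flag, with $e(\varnothing)=X$. Each $\gamma\in\Gamma$ maps $e(F)$ diffeomorphically onto $e(\gamma F)$.

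**(BS2)** If $F$ has type $I$, the *corner* $X(F)=\bigcup_{F'\subseteq F}e(F')$ is open in $\bar X$. There is a $\Gamma_F$-equivariant homeomorphism

$$X(F)\cong e(F)\times[0,\infty)^I,$$

with trivial action on the second factor, sending $y\in e(F)$ to $(y,0)$. The point $(y,t)$ lies in $e(F')$, where $F'\subseteq F$ has type $\{i:t_i=0\}$.

The product decomposition is given by the canonical cross-sections [BS, 5.4]. The group $\Gamma_F$ preserves each cross-section because the rational characters of $P$ take only the values $\pm1$ on it.

It follows that the closure of $e(F)$ is $\bar e(F)=\bigcup_{F'\supseteq F}e(F')$. The boundary is $\partial\bar X=\bar X\smallsetminus X$.

### The double complex

Let $C^*$ denote singular cochains with coefficients in any fixed abelian group.

A *system* $\mathcal Y$ is a family of subspaces $Y_F\subseteq\bar X$, one for each flag, such that $\gamma Y_F=Y_{\gamma F}$ for $\gamma\in\Gamma$, and $Y_{F'}\subseteq Y_F$ for $F'\supseteq F$. We use three systems:

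$$\mathcal W:\ Y_F=W_F,\qquad \mathcal C:\ Y_F=\bar X,\qquad \mathcal E:\ Y_F=\bar e(F).$$

For $I\subseteq\{1,\dots,n-1\}$ put

$$\mathcal Y[I]=\Big(\coprod_{F\text{ of type }I}Y_F\Big)\Big/\Gamma .$$

This is the disjoint union of the spaces $Y_F/\Gamma_F$ over orbit representatives $F$ of type $I$. Forgetting members of flags gives compatible maps $\mathcal Y[J]\to\mathcal Y[I]$ for $I\subseteq J$. We obtain a double complex

$$K^{p,q}(\mathcal Y)=\bigoplus_{|I|=p+1}C^q(\mathcal Y[I])=\bigoplus_{F\in\Phi_{p+2}}C^q(Y_F/\Gamma_F),\qquad p,q\ge0 .$$

Its horizontal differential is the Čech alternating sum of pullbacks. Its vertical differential is $(-1)^p$ times the coboundary. Write $K(\mathcal Y)$ for the total complex. Pullback to the column $p=0$ is a cochain map

$$\psi_{\mathcal Y}:C^*(Y_\varnothing/\Gamma)\to K(\mathcal Y).$$

The complex $K(\mathcal W)$ and the map $\psi=\psi_{\mathcal W}$ are the $\mathcal W^*$ and $\psi$ of [AM, 9.3–9.4].

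**Theorem** (Ash–McConnell).

(i) *There is a commutative diagram*

$$\begin{array}{ccc}
H^*(\bar X/\Gamma)&\xrightarrow{\ \text{restriction}\ }&H^*(\partial\bar X/\Gamma)\\
\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}\\
H^*(W/\Gamma)&\xrightarrow{\quad\psi^*\quad}&H^*(K(\mathcal W))
\end{array}$$

*whose vertical maps are natural isomorphisms.*

(ii) *There is a spectral sequence*

$$E_1^{p,q}=\bigoplus_{F\in\Phi_{p+2}}H^q(W_F/\Gamma_F)\ \Longrightarrow\ H^{p+q}(K(\mathcal W)),$$

*and $\psi$ induces a map of spectral sequences given on the $E_1$ page by the restriction map $H^q(W/\Gamma)\to E_1^{0,q}$.*

## 3. Retracting the symmetric space onto $W_F$

**Proposition 1.** *For every flag $F$, the space $W_F$ is a $\Gamma_F$-equivariant strong deformation retract of $X$.*

The idea is to make a form well-rounded on $V_1$, then on $V_2$, and so on. At each stage we ignore all lattice vectors outside the current subspace.

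*Proof.* For $0\le i\le n$, let $V(i)$ be the smallest of $V_0,\dots,V_l$ that has dimension at least $i$. Let $Z_i$ be the set of $f\in Q$ such that

- (a) $f(x)\ge1$ for all nonzero $x\in L\cap V(i)$;
- (b) each $V_j$ contains $\min(i,\dim V_j)$ linearly independent unit vectors of $f$.

These sets are $\Gamma_F$-stable, and

$$Q=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_n=W_F .$$

It suffices to construct continuous $\Gamma_F$-equivariant retractions $\rho_i:Z_i\to Z_{i+1}$. Indeed, let $\rho:Q\to W_F$ be their composite. Then $(1-s)f+s\rho(f)$, for $0\le s\le1$ and rescaled to have minimum $1$, is the required deformation.

Fix $i<n$. Let $j$ satisfy $\dim V_{j-1}\le i<\dim V_j$, so that $V(i+1)=V_j$.

*Step 1: the subspace to be kept fixed.* Call a subspace $U$ *admissible* for $f\in Z_i$ if it has dimension $i$, is spanned by unit vectors of $f$, and satisfies $V_{j-1}\subseteq U\subset V_j$. One exists by (b).

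If $i=\dim V_{j-1}$, then necessarily $U=V_{j-1}=V(i)$. Otherwise $V(i)=V_j$. In both cases $U\subseteq V(i)$, so $f\ge1$ on the nonzero vectors of $L\cap U$.

If $f$ has two admissible subspaces, we are in the second case and their sum has dimension greater than $i$. Then $f\in Z_{i+1}$. So $U$ is unique when $f\notin Z_{i+1}$.

*Step 2: rescaling.* Let $U$ be admissible for $f$, and put $\Lambda=(L\cap V_j)\smallsetminus U$. Write $x=x'+x''$, with $x'\in U_{\mathbb R}$ and $x''$ orthogonal to $U_{\mathbb R}$ with respect to $f$. For $t>0$ define

$$f_t(x)=f(x')+t\,f(x'').$$

The decomposition is $k_v$-linear on each factor $k_v^n$, so $f_t\in Q$. Also $f_1=f$, and $f_t$ agrees with $f$ on $U$. Hence $f_t\in Z_{i+1}$ if and only if $f_t\ge1$ on $\Lambda$ with equality somewhere. Equivalently,

$$f_t\in Z_{i+1}\iff t=\mu(f):=\max_{x\in\Lambda}\mu_x(f),\qquad\text{where }\ \mu_x(f)=\frac{1-f(x')}{f(x'')}. \tag{2}$$

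*Step 3: for fixed $U$, the maximum exists, is positive, and is continuous in $f$.* Each $\mu_x$ is continuous. As $t\to0$, the $f_t$-covolume of $L\cap V_j$ in $(V_j)_{\mathbb R}$ tends to $0$, because $U\ne V_j$. By Minkowski's theorem there are $t\in(0,1)$ and a nonzero $y\in L\cap V_j$ with $f_t(y)<1$. By Step 1, $y\notin U$. Thus $y\in\Lambda$ and $\mu_y(f)>t$.

For $g$ near $f$ we still have $\mu_y(g)>t$. So only those $x$ with $\mu_x(g)>t$ matter for the maximum, and they satisfy

$$t\,g(x)\le g_t(x)<1 .$$

By (Fin) they lie in a fixed finite set. Near $f$, therefore, $\mu$ is the maximum of finitely many continuous functions, and it exceeds $t$.

*Step 4: gluing.* Put $\rho_i(f)=f_{\mu(f)}\in Z_{i+1}$. If $f\in Z_{i+1}$, then (2) gives $\mu(f)=1$ and $\rho_i(f)=f$ for every admissible $U$. Otherwise $U$ is unique. So $\rho_i$ is a well-defined retraction. It is $\Gamma_F$-equivariant because its definition uses only $L$ and $F$.

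By Step 3, $\rho_i$ is continuous on each set $\{f\in Z_i: U\text{ is admissible for }f\}$. These sets form a locally finite closed cover of $Z_i$: by (Fin), the unit vectors locally lie in a fixed finite set, and each condition $f(x)=1$ is closed. Hence $\rho_i$ is continuous. ∎

The factor $\mu$ can exceed $1$, unlike in Ash's retraction. For example, take $L=\mathbb Z^2$ and let $F$ be the flag of the cusp $\infty$. Then $W_F$ is the top row of arcs of the usual tree in the upper half-plane. Points move vertically onto it, both from above and from below.

## 4. Two lemmas on corners

This section uses only (BS1), (BS2) and the following standard facts.

**(T1)** [Mc, Theorem 6] Let $\pi:Y'\to Y$ be continuous. Suppose $Y$ has a basis of open sets $N$ such that $\pi^{-1}(N)\to N$ is a weak homotopy equivalence. Then $\pi$ is a weak homotopy equivalence. In our applications $N$ and $\pi^{-1}(N)$ are both contractible.

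**(T2)** (Mayer–Vietoris, [BT, §15]) Let $\{O_i\}$ be a finite open cover of a space $Y$, and put $O_I=\bigcap_{i\in I}O_i$. Restriction from $C^*(Y)$ to the total complex of the Čech double complex $\bigoplus_{|I|=p+1}C^q(O_I)$ is a quasi-isomorphism.

Recall also that weak homotopy equivalences induce isomorphisms on singular homology and cohomology with all coefficients.

**Charts.** Let $\Delta\subseteq\Gamma$ be a subgroup, and let $y\in e(F')$, where $F'$ has type $J$. The stabilizer $\Delta_y$ is a finite subgroup of $\Gamma_{F'}$. The exponential map of a $\Delta_y$-invariant metric gives arbitrarily small open balls $D\subset e(F')$ about $y$ on which $\Delta_y$ acts linearly. The quotient $D'=D/\Delta_y$ is then contractible.

By properness, for small $D$ and $\varepsilon$, the set $D\times[0,\varepsilon)^J\subset X(F')$ is disjoint from its translates by $\Delta\smallsetminus\Delta_y$. So the image of $y$ in $\bar X/\Delta$ has a basis of open neighbourhoods

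$$N=D'\times[0,\varepsilon)^J .$$

We call these *charts centred at $y$*.

**Lemma 2.** *For every flag $F$, the inclusions of $X/\Gamma_F$ and of $\bar e(F)/\Gamma_F$ in $\bar X/\Gamma_F$ are weak homotopy equivalences.*

*Proof.* Take $\Delta=\Gamma_F$, and let $I$ be the type of $F$. A chart is contractible and meets $X/\Gamma_F$ in the contractible set $D'\times(0,\varepsilon)^J$. A chart centred at a point of $\bar e(F)$ meets $\bar e(F)/\Gamma_F$ and $e(F)/\Gamma_F$ in the contractible sets $D'\times[0,\varepsilon)^{J\smallsetminus I}$ and $D'\times(0,\varepsilon)^{J\smallsetminus I}$. By (T1), the inclusions

$$X/\Gamma_F\to\bar X/\Gamma_F\qquad\text{and}\qquad e(F)/\Gamma_F\to\bar e(F)/\Gamma_F$$

are weak equivalences.

By (BS2), $X/\Gamma_F=(e(F)/\Gamma_F)\times(0,\infty)^I$. So $y\mapsto(y,(1,\dots,1))$ is a homotopy equivalence $e(F)/\Gamma_F\to X/\Gamma_F$. As a map to $\bar X/\Gamma_F$, it is homotopic to the inclusion $y\mapsto(y,0)$. Hence the inclusion $e(F)/\Gamma_F\to\bar X/\Gamma_F$ is a weak equivalence. By the two-out-of-three property, so is $\bar e(F)/\Gamma_F\to\bar X/\Gamma_F$. ∎

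The next lemma is the usual Mayer–Vietoris description of the boundary, also used in [AM, 9.2]. The cover involved is closed, so we include the reduction to an open cover. It uses a standard construction going back to Segal [Se].

**Lemma 3.** *Pullback to the column $p=0$ is a quasi-isomorphism $\lambda:C^*(\partial\bar X/\Gamma)\to K(\mathcal E)$.*

*Proof.* Put $B=\partial\bar X/\Gamma$. For $I\neq\varnothing$, let $B_I\subseteq B$ be the union of the images of the strata whose type contains $I$. The sets $B_i=B_{\{i\}}$ cover $B$, and $B_I=\bigcap_{i\in I}B_i$.

An open corner $X(F')$ meets $\bar e(F)$ only if $F\subseteq F'$, and $F'$ has at most one subflag of type $I$. So the union of the faces $\bar e(F)$ of type $I$ is a topological disjoint union. Hence $\mathcal E[I]=B_I$, and $K(\mathcal E)$ is the total Čech complex of the cover $\{B_i\}$.

Let $\Sigma$ be the simplex with vertices $1,\dots,n-1$ and barycentric coordinates $s_i$. Let $\Sigma_J$ be its face spanned by $J$. Put

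$$\hat B=\{(b,s)\in B\times\Sigma:\ b\in B_i\text{ whenever }s_i>0\},$$

and let $\pi:\hat B\to B$ be the projection. For a chart $N$ centred at a boundary point, with $\Delta=\Gamma$, we have

$$N\cap B=D'\times\{t\in[0,\varepsilon)^J:\ \text{some }t_i=0\},$$

$$\pi^{-1}(N\cap B)=D'\times\{(t,s)\in[0,\varepsilon)^J\times\Sigma_J:\ t_is_i=0\text{ for all }i\in J\}.$$

Shrinking $t$ to $0$ deforms these sets onto $D'$ and $D'\times\Sigma_J$. Both are therefore contractible, and $\pi$ is a weak equivalence by (T1).

The sets $O_i=\{s_i>0\}$ form an open cover of $\hat B$. Each projection $O_I\to B_I$ is a homotopy equivalence, as one sees by moving $s$ linearly to the barycentre of $\Sigma_I$. So pullback by $\pi$ is a quasi-isomorphism on each column of the Čech double complexes, and hence on their total complexes. On cohomology it identifies $\lambda$ with the map of (T2) for the cover $\{O_i\}$. ∎

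## 5. Proof of the theorem

By Proposition 1, the inclusion $W_F/\Gamma_F\to X/\Gamma_F$ is a homotopy equivalence. With Lemma 2, this shows that both inclusions in (1) are weak equivalences, for every flag $F$.

The inclusions $\bar e(F)\subseteq\bar X\supseteq W_F$ induce restriction maps $\alpha$ and $\beta$ of double complexes. They fit into a diagram of cochain complexes

$$\begin{array}{ccc}
C^*(\partial\bar X/\Gamma)&\xrightarrow{\quad\lambda\quad}&K(\mathcal E)\\
\uparrow{\scriptstyle\mathrm{res}}&&\uparrow{\scriptstyle\alpha}\\
C^*(\bar X/\Gamma)&\xrightarrow{\quad\psi_{\mathcal C}\quad}&K(\mathcal C)\\
\downarrow{\scriptstyle\mathrm{res}}&&\downarrow{\scriptstyle\beta}\\
C^*(W/\Gamma)&\xrightarrow{\quad\psi\quad}&K(\mathcal W).
\end{array}$$

The diagram commutes. Both routes round the upper square are pullback along the maps $\bar e(F)/\Gamma_F\to\bar X/\Gamma$ for $F\in\Phi_2$. Both routes round the lower square are pullback along the maps $W_F/\Gamma_F\to\bar X/\Gamma$.

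For any system $\mathcal Y$, the filtration of $K(\mathcal Y)$ by $p$ is finite. It gives a spectral sequence

$$E_1^{p,q}=\bigoplus_{F\in\Phi_{p+2}}H^q(Y_F/\Gamma_F)\ \Longrightarrow\ H^{p+q}(K(\mathcal Y)). \tag{3}$$

By (1), $\alpha$ and $\beta$ are isomorphisms on $E_1$, so they are quasi-isomorphisms. The map $\lambda$ is a quasi-isomorphism by Lemma 3. Restriction to $W/\Gamma$ is one by the case $F=\varnothing$ of (1).

Taking cohomology in the diagram proves (i). The left vertical isomorphism is restriction to $W/\Gamma$, and the right one is

$$\beta^*(\alpha^*)^{-1}\lambda^*:\ H^*(\partial\bar X/\Gamma)\xrightarrow{\ \cong\ }H^*(K(\mathcal W)).$$

Both are built from inclusions and orbit maps and involve no choices. In particular, they commute with change of coefficients and with passage to subgroups of finite index.

For (ii), take $\mathcal Y=\mathcal W$ in (3), and regard $C^*(W/\Gamma)$ as a double complex concentrated in the column $p=0$. Then $\psi$ is a map of double complexes. By its definition, it induces the restriction $H^q(W/\Gamma)\to E_1^{0,q}$ on the $E_1$ page. ∎

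## 6. Complements

**The isomorphisms agree with those of [AM].** We have not constructed the extension $\bar r$, which does not appear in the statement of the theorem. However, any such map induces the isomorphisms found above.

Let $\bar r:\bar X\to W$ be any $\Gamma$-equivariant retraction with $\bar r(\bar e(F))\subseteq W_F$ for all $F$, such as that of [AM]. It induces a map $R:K(\mathcal W)\to K(\mathcal E)$. Viewed as a self-map of $\bar X$, it also induces $u:K(\mathcal C)\to K(\mathcal C)$. These satisfy

$$\beta u=\beta,\qquad R\beta=\alpha u .$$

The first equation gives $u^*=\mathrm{id}$ on cohomology, and the second then gives $(R^*)^{-1}=\beta^*(\alpha^*)^{-1}$. Likewise $\bar r^*:H^*(W/\Gamma)\to H^*(\bar X/\Gamma)$ is inverse to restriction.

**Homology** [AM, 10.2]. All our comparisons come from weak equivalences and from (T2), which also holds for chains. Replacing cochains by chains and reversing the arrows proves the homology version of the theorem.

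**A single face** [AM, 10.3]. By (1), the two maps

$$H^*(\bar X/\Gamma)\to H^*(\bar e(F)/\Gamma_F)\qquad\text{and}\qquad H^*(W/\Gamma)\to H^*(W_F/\Gamma_F)$$

are both identified with $H^*(\bar X/\Gamma)\to H^*(\bar X/\Gamma_F)$. So the second computes the first.

## References

[A] A. Ash, *Small-dimensional classifying spaces for arithmetic subgroups of general linear groups*, Duke Math. J. 51 (1984), 459–468.

[AG] A. Ash and P. E. Gunnells, *A resolution of the Steinberg module of a parabolic subgroup of $\mathrm{GL}_n$*, arXiv:2611.03303.

[AM] A. Ash and M. McConnell, *Cohomology at infinity and the well-rounded retract for general linear groups*, Duke Math. J. 90 (1997), 549–576; arXiv:math/9611220.

[Bo] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, Paris, 1969.

[BS] A. Borel and J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973), 436–491.

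[BT] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Graduate Texts in Mathematics 82, Springer, 1982.

[Br] F. Brown, *Bordifications of the moduli spaces of tropical curves and abelian varieties, and unstable cohomology of $\mathrm{GL}_g(\mathbb Z)$ and $\mathrm{SL}_g(\mathbb Z)$*, arXiv:2309.12753.

[GM] D. Galt and M. McConnell, *Cohomology at infinity and the well-tempered complex*, arXiv:2301.10817.

[Mc] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. 33 (1966), 465–474.

[Sa] L. Saper, *Tilings and finite energy retractions of locally symmetric spaces*, Comment. Math. Helv. 72 (1997), 167–202.

[Se] G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968), 105–112.
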